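\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\BS}{BS}

\title[Independence of three filling invariants]{A short proof of the independence\\ of three filling invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gillis and Riley proved that no two of the Dehn function, the annular Dehn function and the conjugator length function determine the third, by estimating these functions for a list of examples. We give a shorter proof of their full list of estimates. Their analysis of corridors in diagrams is replaced by the conjugacy theorem for amalgams, a comparison of two geodesics in a tree, and two weighted counts of relators.

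\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 20F65, 20F10, 20E06

\noindent\emph{Key words and phrases:} annular Dehn function, conjugator length, amalgamated free product
\end{abstract}

\maketitle

\section{Introduction}

To certify that words $u$ and $v$ are conjugate in a finitely presented group, one supplies a word $g$ and then reduces $gug^{-1}v^{-1}$ to the empty word using the relators. The \emph{conjugator length function} $\CL$ measures how long $g$ must be, and the \emph{annular Dehn function} $\Ann$ measures how many relators must be used. When $v$ is empty, the second question is the one answered by the \emph{Dehn function} $\Area$. Precise definitions are in Section~\ref{sec:prelim}.

For non-decreasing functions, write $f\lesssim f'$ if $f(n)\le Kf'(Kn+K)+Kn+K$ for some constant $K$ and all $n$. Write $f\simeq f'$ if also $f'\lesssim f$. Brick and Corson \cite{BC}, who introduced $\Ann$, showed that in every finitely presented group
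\begin{equation}\label{eq:BC}
\Area(n)\ \le\ \Ann(n)\ \le\ \Area(2\CL(n)+n)
\qquad\text{and}\qquad \CL\ \lesssim\ \Ann .
\end{equation}
Our aim is a simple proof of the following theorem, which shows how much room these inequalities leave. Throughout, $[x,y]=xyx^{-1}y^{-1}$.

\begin{thm}[Gillis--Riley \cite{GR}]\label{thm:main}
The following hold up to $\simeq$, for all $d,m\ge1$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lccc}
 & $\Area(n)$ & $\Ann(n)$ & $\CL(n)$\\ \hline
$G_1=\mathcal H_3(\Z)$ & $n^3$ & $n^4$ & $n^2$\\
$G_2=\BS(1,2)$ & $2^n$ & $2^n$ & $n$\\
$G_3=G_1\times G_2$ & $2^n$ & $2^n$ & $n^2$\\
$G_4$ & $2^n$ & $2^{n^2}$ & $n^2$\\
$G_{5,d}$ & $n^{d+1}$ & & $n^d$\\
$G_{6,m}$ & $n^3$ & & $n^{m+1}$\\
$G_7=G_{5,3}\ast G_{6,20}$ & $n^4$ & $\Ann_{G_{6,20}}(n)$ & $n^{21}$\\
$G_8=G_{5,4}\ast G_{6,20}$ & $n^5$ & $\Ann_{G_{6,20}}(n)$ & $n^{21}$
\end{tabular}
\end{center}
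In particular, $\Ann_{G_7}\simeq\Ann_{G_8}$. Here
\begin{align*}
G_1&=\langle a,b,c\mid [a,b]c^{-1},\ [a,c],\ [b,c]\rangle,\\
G_2&=\langle a,s\mid asa^{-1}s^{-2}\rangle,\\
G_4&=\langle a,b,c,d,s\mid [a,b]c^{-1},\ [a,c],\ [b,c],\ [b,d],\ asa^{-1}s^{-2},\ dsd^{-1}s^{-2}\rangle .
\end{align*}
The group $G_{5,d}$ is $\Z^d\rtimes\langle t\rangle$, where $\Z^d$ has basis $a_1,\dots,a_d$, and $t$ commutes with $a_1$ and satisfies $ta_it^{-1}=a_ia_{i-1}$ for $i>1$. The group $G_{6,m}$ has generators $a_1,\dots,a_m,b_1,b_2,c_1,\dots,c_m$ and relations
\[
b_1a_i=a_ib_1c_i\quad(1\le i\le m),\qquad b_2a_i=a_ib_2c_{i+1}^{-1}\quad(1\le i<m),
\]
and all its other pairs of generators commute.
\end{thm}

\begin{cor}[\cite{GR}]
No two of $\Area$, $\Ann$ and $\CL$ determine the third up to $\simeq$.
\end{cor}

\begin{proof}
The pairs $(G_7,G_8)$, $(G_3,G_4)$ and $(G_2,G_3)$ differ only in $\Area$, only in $\Ann$, and only in $\CL$, respectively.
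\end{proof}

Some entries of the table come from other papers and are quoted in \cite{GR}. We list the ones we quote in Section~\ref{sec:proof}. Everything that is proved in \cite{GR} about the table is proved again here, and none of the lemmas of that paper is assumed.

Most of the work in \cite{GR} concerns $G_4$, and above all the bound $\CL_{G_4}\lesssim n^2$. There, annular diagrams are classified by their $b$-corridors and $c$-segments, and the treatment of $G_4$ rests on eleven lemmas. We need four short ones. The group is an amalgam $A\ast_CB$ in which the free group $C=\langle a,d\rangle$ is a retract of both factors. The retractions dispose of elements conjugate into a factor. For all other elements, the classical conjugacy theorem supplies a conjugator in $C$. The main observation (Lemma~\ref{lem:key}) is that if $u\notin A\cup B$, then \emph{every} $w\in C$ has length at most quadratic in $|u|+|wuw^{-1}|$. So no conjugator has to be shortened, and the cases that arise from shortening disappear. The same lemma computes the centralizer needed for the lower bound on $\Ann_{G_4}$.

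The remaining simplifications are these. The Dehn function of $G_4$ follows from one use of Britton's lemma, over a different base group. Both lower bounds on annular Dehn functions come from evaluating an invariant on the word $gug^{-1}v^{-1}$. The free products are handled without superadditive closures.

Several ingredients are taken from \cite{GR}: the decomposition $A\ast_CB$, the pairs of words used for lower bounds (slightly modified), the two final cases in Lemma~\ref{lem:B}, and the idea of following syllables of $\langle b,c,s\rangle$ to force a conjugator into the shape $a^pd^qa^r$. The linear equation in Section~\ref{sec:heis} is used by Bridson, Riley and Sale \cite{BRS} to compute $\CL_{G_1}$. Bounding area by means of a central extension goes back to Baumslag, Miller and Short \cite{BMS}. The weights in Proposition~\ref{prop:annG4} are a truncated form of the familiar Stokes-type argument for $\BS(1,2)$; compare \cite[Section~7.4]{E}. Among later papers, Gillis \cite{G} proves that all generalized Baumslag--Solitar groups have linear conjugator length, which includes Lemma~\ref{lem:B}. Gillis and Wagner \cite{GW1,GW2} use $S$-machines to realize many more pairs $(\Area,\CL)$, in different groups. We do not use these three papers.

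\emph{Organization.} Section~\ref{sec:prelim} gives definitions and two lemmas on amalgams. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} apart from the estimates for $G_1$ and $G_4$, which occupy Sections~\ref{sec:heis} and~\ref{sec:G4}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The three functions}

Fix a finite presentation of a group $G$. We write $|x|$ for the length of a word $x$, or for the word length of a group element $x$. If a word $x$ represents $1$, then $\Area(x)$ is the least $k$ such that $x$ is freely equal to a product of $k$ conjugates of relators and their inverses. The \emph{cost} of rewriting a word is the number of relators applied. For conjugate words $u$ and $v$, set
\[
\CL(u,v)=\min_g|g|,\qquad \Ann(u,v)=\min_g\Area(gug^{-1}v^{-1}),
\]
where $g$ runs over the words with $gug^{-1}=v$ in $G$. This is the algebraic form of the definition by annular diagrams; see \cite[Section~2.3]{GR}. The functions $\CL(n)$ and $\Ann(n)$ are the maxima over conjugate pairs with $|u|+|v|\le n$, and $\Area(n)$ is the maximum over $|x|\le n$. Their $\simeq$-classes are independent of the presentation.

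We use the following facts freely.
\begin{itemize}
\item Cyclically permuting $u$ and $v$ changes $\CL(u,v)$ by at most $|u|+|v|$ and does not change $\Ann(u,v)$.
\item Rewriting $u$ or $v$ at cost $k$ changes $\Ann(u,v)$ by at most $k$.
\item If $P$ is a retract of $G$, then elements of $P$ that are conjugate in $G$ are conjugate in $P$, and each of the three functions of $P$ is $\lesssim$ the corresponding function of $G$. To see this, apply the retraction to conjugators and to products of conjugates of relators.
\end{itemize}

\subsection{Amalgamated free products}

Let $G=P\ast_RQ$, generated by the union of finite generating sets of $P$ and $Q$. A sequence $x_1,\dots,x_k$ in $P\cup Q$ is \emph{cyclically reduced} if $k=1$, or if no two cyclically adjacent terms lie in a common factor. The conjugacy theorem for amalgams \cite[Theorem~IV.2.8]{LS} concerns two cyclically reduced sequences with conjugate products, the first having $k\ge2$ terms. It states that the second product is obtained from the first by cyclically permuting the terms and then conjugating by an element of $R$.

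\begin{lemma}\label{lem:amalgam}
Let $u$ and $v$ be words that are conjugate in $G$. After cyclic permutations of $u$ and $v$, one of the following holds.
\begin{itemize}
\item[(E)] Both words represent elements of $P\cup Q$.
\item[(H)] Neither does, and $rur^{-1}=v$ for some $r\in R$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut each cyclic word into as few arcs as possible that represent elements of $P\cup Q$, and read it starting from a cut. By minimality the arcs form a cyclically reduced sequence. If neither word needs more than one arc, we have (E). Otherwise the conjugacy theorem gives (H), since a cyclically reduced product of two or more terms lies in neither factor.
\end{proof}

\begin{lemma}\label{lem:retract}
Suppose that $R$ is generated by the generators common to $P$ and $Q$, and that killing the other generators retracts each of $P$ and $Q$ onto $R$. Then in case \textup{(E)},
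\[
\CL(u,v)\le\CL_P(2n)+\CL_Q(2n),\qquad\text{where } n=|u|+|v|.
\]
\end{lemma}

\begin{proof}
Killing generators gives retractions $\rho_P\colon G\to P$ and $\rho_Q\colon G\to Q$, and these do not increase length. If $u$ and $v$ lie in the same factor, retract onto it. Otherwise, say $u\in P$ and $v\in Q$. Then $r=\rho_P(v)$ lies in $R$, has length at most $|v|$, and is conjugate to $u$ in $P$. Hence $r$ is conjugate to $v$ in $G$, and so in $Q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We quote the following results, all of which are also quoted in \cite{GR}.
\begin{itemize}
\item $\Area_{G_1}\simeq n^3$ and $\Area_{G_2}\simeq2^n$ \cite[Sections~8.1 and~7.4]{E}.
\item $\CL_{G_2}\simeq n$ \cite{Sale}; an elementary proof is in \cite{BRS}.
\item $\Area_{G_{5,d}}\simeq n^{d+1}$ \cite{BP} and $\CL_{G_{5,d}}\simeq n^d$ \cite{BR1}.
\item $\CL_{G_{6,m}}\simeq n^{m+1}$ \cite{BR2}.
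\item A finitely generated nilpotent group of class $2$ has $\Area\lesssim n^3$ \cite{GHR}.
\end{itemize}
The rest of the row for $G_1$ is Proposition~\ref{prop:heis}. The row for $G_4$ is Propositions~\ref{prop:areaG4}, \ref{prop:clG4} and~\ref{prop:annG4}. The estimate $\Ann_{G_2}\simeq2^n$ follows from \eqref{eq:BC}. The group $G_{6,m}$ is nilpotent of class $2$, and killing the other generators retracts it onto $\langle a_1,b_1,c_1\rangle\cong G_1$. So $\Area_{G_{6,m}}\simeq n^3$.

\smallskip
\emph{The direct product $G_3$.} The lower bounds hold because the factors are retracts. Conjugate words $u,v$ of total length $n$ have a conjugator $g=g_1g_2$, where $g_i$ is a word in $G_i$, $|g_1|=O(n^2)$ and $|g_2|=O(n)$. So $\CL_{G_3}\lesssim n^2$. At cost $O(n^4)$ we can sort $gug^{-1}v^{-1}$ into a word of length $O(n^2)$ in $G_1$ followed by a word of length $O(n)$ in $G_2$, both representing $1$. Hence
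\[
\Area_{G_3}(n)\le\Ann_{G_3}(n)\le O(n^6)+2^{O(n)}.
\]

\smallskip
\emph{The free products $G_7$ and $G_8$.} Let $G=P\ast Q$, where $P=G_{5,d}$ with $d\in\{3,4\}$ and $Q=G_{6,20}$. Again the lower bounds come from the retractions onto the factors.

A non-empty word representing $1$ has a non-empty subword that is written in the generators of one factor and represents $1$ there. Deleting such subwords in turn, say of lengths $n_i$, gives $\Area_G(n)=O(\sum n_i^{d+1})=O(n^{d+1})$. Lemmas~\ref{lem:amalgam} and~\ref{lem:retract} with $R=1$ give $\CL_G\lesssim n^{21}$.

To bound $\Ann(u,v)$, where $|u|+|v|\le n$, apply Lemma~\ref{lem:amalgam}. In case (H) we have $u=v$ in $G$. In case (E) the two elements lie in the same factor, because no non-trivial element of $P$ is conjugate into $Q$. We then rewrite each word as its image under the retraction onto that factor. Thus
\[
\Ann_G(n)\le2\Area_G(2n)+\Ann_P(n)+\Ann_Q(n).
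\]
By \eqref{eq:BC}, the first two terms are $O(n^{d(d+1)})=O(n^{20})$, whereas $n^{21}\simeq\CL_Q\lesssim\Ann_Q$. Therefore $\Ann_G\simeq\Ann_Q$.

This proves Theorem~\ref{thm:main}, subject to the next two sections.

\section{The Heisenberg group}\label{sec:heis}

\begin{prop}\label{prop:heis}
$\CL_{G_1}\simeq n^2$ and $\Ann_{G_1}\simeq n^4$.
\end{prop}

\begin{proof}
\emph{Upper bounds.} Let $u$ and $v$ be conjugate words of total length $n$. Sort their letters, sending each $c^{\pm1}$ to the right-hand end as soon as it appears. At cost $O(n^3)$ this turns $u$ and $v$ into $u_\gamma$ and $u_{\gamma'}$, where
\[
u_k=a^\alpha b^\beta c^k,\qquad|\alpha|+|\beta|\le n,\qquad|\gamma|+|\gamma'|\le n^2.
\]
The exponents $\alpha,\beta$ are the same for both words, as one sees by abelianizing. We have
\begin{equation}\label{eq:step}
a^{\pm1}u_ka^{\mp1}=u_{k\pm\beta},\qquad b^{\pm1}u_kb^{\mp1}=u_{k\mp\alpha}.
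\end{equation}
Each of these equalities costs $O(n^2+|k|)$: carry the conjugating letter across $u_k$, and move the at most $n$ new letters $c^{\pm1}$ to the right.

Since $c$ is central, some $a^xb^y$ conjugates $u_\gamma$ to $u_{\gamma'}$. By \eqref{eq:step}, the condition on $(x,y)$ is $x\beta-y\alpha=\gamma'-\gamma$. If $\alpha\ne0$, subtract a multiple of $(\alpha,\beta)$ from $(x,y)$ to make $|x|<|\alpha|$. If $\alpha=0$, take $y=0$, and take $x=0$ too if $\beta=0$. In every case $|x|$, $|y|$, $|x\beta|$ and $|y\alpha|$ are at most $2n^2$. So $\CL(u,v)\le4n^2$. Conjugating one letter at a time takes at most $4n^2$ steps \eqref{eq:step}, each with $|k|\le5n^2$. So $\Ann(u,v)=O(n^4)$.

\smallskip
\emph{Lower bounds.} Let $\widetilde G=\Z^3\rtimes\langle a\rangle$, where $\Z^3$ has basis $b,c,z$ and
\[
aba^{-1}=bc,\qquad aca^{-1}=cz,\qquad aza^{-1}=z.
\]
Then $\widetilde G/\langle z\rangle=G_1$, and the three relators of $G_1$ evaluate in $\widetilde G$ to $1$, $z$ and $1$. As $z$ is central, a word of area $j$ in $G_1$ evaluates to $z^i$ with $|i|\le j$.

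Take $u=b$ and $v=b[a^n,b^n]$, of total length $4n+2$. Let $g$ be any word on $a,b,c$, and let $k$ be its exponent sum in $a$. In $\widetilde G$,
\[
gug^{-1}=a^kba^{-k}=bc^kz^{k(k-1)/2},\qquad
v=b(a^nba^{-n})^nb^{-n}=bc^{n^2}z^{n^2(n-1)/2}.
\]
So $g$ conjugates $u$ to $v$ in $G_1$ exactly when $k=n^2$, and in that case $gug^{-1}v^{-1}$ evaluates to $z^{(n^4-n^3)/2}$. Hence $\CL(u,v)\ge n^2$ and $\Ann(u,v)\ge(n^4-n^3)/2$.
\end{proof}

\section{The three functions of \texorpdfstring{$G_4$}{G4}}\label{sec:G4}

We use two splittings of $G_4$, both visible in its presentation. The first is $G_4=A\ast_CB$, where
\begin{align*}
A&=\langle a,b,c,d\mid[a,b]c^{-1},\ [a,c],\ [b,c],\ [b,d]\rangle,\\
B&=\langle a,d,s\mid asa^{-1}s^{-2},\ dsd^{-1}s^{-2}\rangle,
\end{align*}
and $C$ is the free group on $a$ and $d$. Killing $b$, $c$ and $s$ retracts each of $A$, $B$ and $G_4$ onto $C$. Call this retraction $\pi$. Let $h\colon G_4\to\Z$ be the total exponent sum in $a$ and $d$.

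The second splitting is as an HNN-extension of $L=\langle b,c\rangle\ast\langle s\rangle\cong\Z^2\ast\Z$ with two stable letters. The letter $a$ conjugates $L$ onto $\langle b,c,s^2\rangle$, and $d$ conjugates $\langle b,s\rangle$ onto $\langle b,s^2\rangle$. Note that $\pi(L)=1$. The \emph{normal form} of an element of $L$ is its expression as an alternating product of non-trivial \emph{syllables} $b^\beta c^\gamma$ and $s^\mu$.

Let $\ell\in L$, $e\in\{a,d\}$ and $\epsilon=\pm1$. Britton's lemma \cite[Section~IV.2]{LS} says that $e^\epsilon\ell e^{-\epsilon}$ lies in $L$ only if $\ell$ lies in the relevant associated subgroup. It also says that any word which contains stable letters and represents an element of $L$ has such a subword, called a \emph{pinch}. A pinch acts on the normal form of $\ell$ one syllable at a time:
\begin{equation}\label{eq:pinch}
\begin{aligned}
a^\epsilon&:&b^\beta c^\gamma&\mapsto b^\beta c^{\gamma+\epsilon\beta},&s^\mu&\mapsto s^{2^\epsilon\mu};\\
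d^\epsilon&:&b^\beta c^\gamma&\mapsto b^\beta\ \text{ (and $\gamma$ must be $0$)},\quad&s^\mu&\mapsto s^{2^\epsilon\mu}.
\end{aligned}
\end{equation}

\subsection{The Dehn function}

\begin{lemma}\label{lem:pinch}
Suppose a word $x$ of length $m$ represents an element of $L$. Then the normal form of that element has at most $m^2$ letters $c^{\pm1}$ and at most $2^m$ letters $s^{\pm1}$, and $x$ can be rewritten to it at cost $2^{O(m)}$.
\end{lemma}

\begin{proof}
Alternate two operations until the normal form is reached: put all maximal subwords on $b,c,s$ into normal form, and remove one pinch using \eqref{eq:pinch}. The first operation increases no letter count. The second preserves the number of $b$-letters, increases the number of $c$-letters by at most that number, and at most doubles the number of $s$-letters.

If $x$ has $k$ stable letters, then $k/2$ pinches are removed. So every word that occurs has at most $m$ letters from $a,b,d$, at most $(m-k)(1+k/2)\le m^2$ letters $c^{\pm1}$, and at most $(m-k)2^{k/2}\le2^m$ letters $s^{\pm1}$. There are at most $m+1$ operations, and the cost of each is at most quadratic in the current length.
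\end{proof}

\begin{prop}\label{prop:areaG4}
$\Area_{G_4}\simeq2^n$.
\end{prop}

\begin{proof}
The upper bound is Lemma~\ref{lem:pinch} for words representing $1$. For the lower bound, killing $b,c$ and sending $d\mapsto a$ retracts $G_4$ onto $G_2$.
\end{proof}

\subsection{The conjugator length function}

We bound conjugators first in the two factors, and then in $C$.

\begin{lemma}\label{lem:A}
$\CL_A\lesssim n^2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:amalgam} to $A=G_1\ast_{\langle b\rangle}\langle b,d\mid[b,d]\rangle$ and conjugate words $u,v$ of total length $n$. Case (E) is settled by Lemma~\ref{lem:retract} and Proposition~\ref{prop:heis}. In case (H) we have $b^kub^{-k}=v$ for some $k$.

Now $A=K\rtimes\langle b\rangle$, where $K=\langle a,c\rangle\ast\langle d\rangle\cong\Z^2\ast\Z$, and $b$ sends $a\mapsto ac^{-1}$ and fixes $c$ and $d$. Moving the $b$-letters to the right gives $u=u_0b^j$ and $v=v_0b^j$, where $u_0,v_0\in K$ have free product normal forms with at most $n^2$ letters $c^{\pm1}$ in total. The normal form of $v_0=b^ku_0b^{-k}$ comes from that of $u_0$ by changing each syllable $a^pc^q$ to $a^pc^{q-kp}$. If every $p$ is zero, then $u=v$ in $A$. Otherwise $|k|\le n^2$.
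\end{proof}

\begin{lemma}\label{lem:B}
$\CL_B\lesssim n$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:amalgam} to $B=\langle a,s\rangle\ast_{\langle s\rangle}\langle d,s\rangle$ and conjugate words $u,v$ of total length $n$. Each factor is a copy of $G_2$, and identifying $a$ with $d$ retracts $B$ onto it without increasing lengths.

In case (E), if $u$ and $v$ lie in the same factor, use $\CL_{G_2}\simeq n$. Otherwise, say $u\in\langle a,s\rangle$ and $v\in\langle d,s\rangle$. Then $v$, like $u$, has exponent sum zero in $d$, so it is a product of elements $d^is^{\pm1}d^{-i}$ with $|i|\le n$. Thus $d^nvd^{-n}\in\langle s\rangle$ lies in the same factor as $u$, and the previous case applies.

In case (H) we have $s^kus^{-k}=v$. The identity $s^{2j}=as^ja^{-1}$ shows that $s^k$ has length $O(\log(|k|+2))$, so it suffices to arrange $|k|\le2^{n+2}$. If $h(u)=0$, then conjugating one letter at a time shows that $u$ commutes with $s^{2^n}$, so we may reduce $k$ modulo $2^n$. If $h(u)\ne0$, let $B$ act on $\R$, with $a$ and $d$ acting as $t\mapsto2t$ and $s$ as $t\mapsto t+1$. Then $u$ acts as $t\mapsto2^{h(u)}t+u(0)$, so
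\[
k\,(1-2^{h(u)})=v(0)-u(0).
\]
Since $|u(0)|,|v(0)|\le2^n$ and $|1-2^{h(u)}|\ge\frac12$, we get $|k|\le2^{n+2}$.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose $u\in G_4\smallsetminus(A\cup B)$, $w\in C$ and $v=wuw^{-1}$. Then $|w|=O(n^2)$, where $n=|u|+|v|$ and the implied constant is absolute.
\end{lemma}

\begin{proof}
Since $w\pi(u)w^{-1}=\pi(v)$, we may replace $u$ and $v$ by $u\pi(u)^{-1}$ and $v\pi(v)^{-1}$. This at most doubles $n$, and it keeps both elements outside $A\cup B$. So assume $\pi(u)=\pi(v)=1$. We may also assume $|w|\ge n$. Write the reduced word for $w$ as $w_1w_2w_3$, with $|w_1|=|v|$ and $|w_3|=|u|$. Call a prefix $g$ of $w$ \emph{middle} if $|w_1|\le|g|\le|w_1w_2|$.

\smallskip
\emph{We claim that $g^{-1}vg\in L$ for every middle prefix $g$.} Consider the Bass--Serre tree \cite{Serre} of the HNN-extension, with vertex set $G_4/L$ and base vertex $o=L$. Each $x\in G_4$ moves $o$ a distance at most $|x|$. As $g$ runs through the prefixes of $w$, the vertices $go$ form a path. They are distinct because $\pi(L)=1$, so this path is the geodesic $[o,wo]$. Its translate by $v$ is $[vo,wuo]$, whose endpoints are within $|v|$ of $o$ and within $|u|$ of $wo$. Since we are in a tree, this translate contains $go$ for every middle prefix $g$. That is, $go=vg'o$ for some prefix $g'$ of $w$, and so $g^{-1}vg'\in L$. Applying $\pi$ gives $g'=g$, which proves the claim.

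\smallskip
The element $w_1^{-1}vw_1$ of $L$ lies in neither $A$ nor $B$. So its normal form contains both a syllable $b^\beta c^\gamma\ne1$ and a syllable $s^\mu\ne1$. Follow these two syllables in $g^{-1}vg$ as $g$ grows from $w_1$ to $w_1w_2$. By the claim, each step is a pinch and is described by \eqref{eq:pinch}. In particular $\beta$ never changes. The first and last elements, $w_1^{-1}vw_1$ and $w_3uw_3^{-1}$, have length at most $3n$. So by Lemma~\ref{lem:pinch},
\[
|\gamma|\le9n^2\quad\text{and}\quad1\le|\mu|\le2^{3n}\qquad\text{at the start and at the end.}
\]
Overall $\mu$ is multiplied by $2^{-h(w_2)}$, so $|h(w_2)|\le3n$. If $w_2$ is a power of $a$, we are done.

Otherwise $w_2$ has a $d$-letter. At every $d$-letter we must have $\gamma=0$, and so $\beta\ne0$. Reading $a^j$ changes $\gamma$ by $-j\beta$, so no non-zero power of $a$ can separate two $d$-letters. Therefore $w_2=a^pd^qa^r$, with $|p\beta|,|r\beta|\le9n^2$. Finally $|q|\le|h(w_2)|+|p|+|r|$, so $|w|\le4n+36n^2$.
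\end{proof}

\begin{prop}\label{prop:clG4}
$\CL_{G_4}\simeq n^2$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:amalgam} to $A\ast_CB$. Lemmas~\ref{lem:retract}, \ref{lem:A} and~\ref{lem:B} give a quadratic bound in case (E), and Lemma~\ref{lem:key} gives one in case (H). For the lower bound, killing $d$ and $s$ retracts $G_4$ onto $G_1$.
\end{proof}

\subsection{The annular Dehn function}

\begin{prop}\label{prop:annG4}
$\Ann_{G_4}\simeq2^{n^2}$.
\end{prop}

\begin{proof}
The upper bound follows from \eqref{eq:BC} and Propositions~\ref{prop:areaG4} and~\ref{prop:clG4}. For the lower bound, let $N=n^2\ge1$ and take
\[
u=b[b^n,a^n]s,\qquad v=bs,
\]
of total length $4n+4$. In $G_4$ we have $u=bc^{-N}s$, so
\[
a^Nua^{-N}=bs^{2^N}=d^Nvd^{-N}.
\]
Thus $d^{-N}a^N$ conjugates $u$ to $v$.

\smallskip
\emph{Every conjugator $g$ from $u$ to $v$ has $\pi(g)=d^{-N}a^N$.} As $\pi(v)=1$, it is enough to show that the centralizer of $v$ is $\langle v\rangle$. We have $b\in A\smallsetminus C$ and $s\in B\smallsetminus C$. So in the Bass--Serre tree of $A\ast_CB$, the element $v$ translates by $2$ along an axis through the edge stabilized by $C$. An element commuting with $v$ also translates along this axis, and it does so by an even distance because it preserves the two types of vertex. It therefore equals $v^jw$, where $w\in C$ commutes with $v$. By Lemma~\ref{lem:key}, the powers of $w$ have bounded length. Since $C$ is free, $w=1$.

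\smallskip
\emph{Counting relators.} For $x\in C$, put $f(x)=2^{h(x)}$ if the reduced word for $x$ begins with $d^{-N}$, and put $f(x)=0$ otherwise. For a word $y$, define
\[
\omega(y)=\sum\pm f(\pi(y')),
\]
with one term for each letter $s^{\pm1}$ of $y$. The sign is that of the exponent, and $y'$ is the prefix preceding the letter. Since $\pi(s)=1$, free reduction does not change $\omega$. Moreover $\omega$ is additive on words killed by $\pi$, and if $\pi(y)=1$ then the contributions of $x$ and $x^{-1}$ to $\omega(xyx^{-1})$ cancel.

It follows that $\omega$ vanishes on conjugates of the four relators not involving $s$. For $e\in\{a,d\}$,
\[
\omega(x\,ese^{-1}s^{-2}\,x^{-1})=f(\pi(x)e)-2f(\pi(x)).
\]
This is zero if both or neither of $\pi(x)$ and $\pi(x)e$ begin with $d^{-N}$. The only other possibility is $\pi(x)=d^{-N}$ and $e=d$, and then the value is $-2^{1-N}$. Hence
\[
|\omega(y)|\le2^{1-N}\Area(y)\qquad\text{whenever $y$ represents $1$.}
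\]
For any word $g$ conjugating $u$ to $v$, only the single $s$-letters of $u$ and $v$ contribute to
\[
\omega(gug^{-1}v^{-1})=f(\pi(g))-f(1)=f(d^{-N}a^N)=1.
\]
So $\Ann(u,v)\ge2^{N-1}=2^{n^2-1}$.
\end{proof}

\end{document}
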